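# A short proof of Morse index stability for biharmonic maps in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michelat proved that, along a bubble-converging sequence of biharmonic maps on the four-dimensional ball, the Morse index is lower semicontinuous and the index plus nullity is upper semicontinuous. We give a short proof that treats extrinsic maps, intrinsic maps and arbitrary bubble trees at once. The only result on biharmonic maps that it quotes is ε-regularity.

## 1. Introduction

Let $B\subset\mathbb R^4$ be the open unit ball and $M\subset\mathbb R^n$ a closed $C^4$ submanifold. Let $E(u)$ be either the extrinsic energy $\frac12\int|\Delta u|^2$ or the intrinsic energy $\frac12\int|(\Delta u)^\top|^2$. Its critical points among $W^{2,2}$ maps into $M$ are called *biharmonic*. Write $\operatorname{Ind}^0=\operatorname{Ind}+\operatorname{Nul}$. Index, nullity and bubble convergence are defined in Section 2.

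**Theorem 1** (Michelat [9, Theorem 1.1]). *If biharmonic maps $u_k\in W^{2,2}(B,M)$ bubble converge to $(u_\infty,v_1,\dots,v_N)$, then*

$$\operatorname{Ind}(u_\infty)+\sum_{i=1}^N\operatorname{Ind}(v_i)\le\liminf_{k\to\infty}\operatorname{Ind}(u_k)\le\limsup_{k\to\infty}\operatorname{Ind}^0(u_k)\le\operatorname{Ind}^0(u_\infty)+\sum_{i=1}^N\operatorname{Ind}^0(v_i).$$

**Previous work.** For harmonic maps from surfaces, the lower bound is a capacity argument [2, 4]. The upper bound is due to Yin [13, 14], to Da Lio, Gianocca and Rivière [1], and to Hirsch and Lamm [2]. These proofs follow eigenfunctions of a weighted Jacobi operator through the necks.

The only proof of Theorem 1 known to us is that of [9], which adapts [1]. It is written out for extrinsic maps and one bubble. It uses:

- conservation laws and Lorentz-space estimates on annuli;
- an $L^{2,1}$ energy quantization theorem;
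- weighted Wente-type inequalities and a dyadic iteration;
- Rellich-type inequalities on degenerating annuli from [10];
- a weighted eigenvalue problem.

Earlier, Liu and Yin [8] had proved decay of biharmonic maps along an annular neck. They used a three-circle theorem for the angular part and a differential inequality for the radial part.

**What is new.** The contribution is the proof, which uses none of these results. It has two steps.

1. A single blow-up argument gives a pointwise estimate on the whole bubble tree (Proposition 3). There is no decomposition into annuli, no splitting into angular and radial parts, and no induction on the tree.
2. By that estimate and Hölder's inequality, the lower-order part of the second variation passes to the limit along any weakly convergent sequence of variations (Lemma 4). Theorem 1 then follows by linear algebra. No eigenfunctions or linearized equations appear.

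We do not assume the energy identity, and constant "ghost" bubbles need not be counted.

Several ideas are borrowed. Blowing up at the maximum of a weighted norm is a standard device; compare [11]. Pohozaev identities are used on biharmonic necks in [3, 6, 8, 9]. Our weight $\lambda_k$ is the analogue of the conformal factor with which Yin [14] removed ghost bubbles for harmonic maps. The lower bound is the usual capacity argument.

## 2. Definitions and standard facts

We write $B(x,r)$ for balls and $B_R=B(0,R)$. Repeated Greek indices are summed. Constants never depend on $k$.

### 2.1. Biharmonic maps

Let $P_u$ be the orthogonal projection onto $T_uM$. Let $A_u$ be the second fundamental form, with the sign for which $\ddot\gamma^\perp=A_\gamma(\dot\gamma,\dot\gamma)$. Extend $P$ and $A$ to $C^3$ and $C^2$ tensor fields on $\mathbb R^n$. Both energies have the form

$$E(u)=\int\tfrac12|\Delta u|^2+F(u,\nabla u),\qquad F=0\quad\text{or}\quad F(u,\xi)=-\tfrac12|A_u(\xi_\alpha,\xi_\alpha)|^2 .$$

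Thus $F$ is $C^2$ and is a quartic form in $\xi$. Put

$$e(u)=|\nabla^2u|^2+|\nabla u|^4,\qquad \eta(u,G)=\|\nabla^2u\|_{L^2(G)}+\|\nabla u\|_{L^4(G)}.$$

The quantities $E$, $\int e$ and $\eta$ are invariant under translations and dilations.

**ε-regularity** ([5, 12], [6, Theorem 2.3], [8, Theorem 2.1]). *Biharmonic maps belong to $W^{4,p}_{\rm loc}$ for all $p<\infty$, hence to $C^3$. There are $\varepsilon_0\in(0,1)$ and $C$, depending only on $M$, such that*

$$\eta(u,B(x,r))\le\varepsilon_0\quad\Longrightarrow\quad\sum_{l=1}^3r^l|\nabla^lu(x)|\le C\,\eta(u,B(x,r)).\tag{1}$$

The version in [6] is a $W^{2,p}$ estimate for $C^3$ targets. For $C^4$ targets, two applications of interior $L^p$ estimates to the Euler–Lagrange equation give the form above.

That equation says that the tangential part of $\Delta^2u$ equals $P_u(\operatorname{div}F_\xi-F_u)$. The normal part is found by differentiating $(I-P_u)\nabla u=0$ three times. Hence

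$$|\Delta^2u|\le C\big(|\nabla u||\nabla^3u|+e(u)\big).\tag{2}$$

### 2.2. Index and nullity

Let $d\mu=(1+|y|)^{-8}dy$, a finite measure comparable to the spherical measure on $\mathbb R^4$. For $\Omega=B$ or $\mathbb R^4$, let $H(\Omega)$ be the completion of $C_c^\infty(\Omega,\mathbb R^n)$ for the norm

$$\|w\|^2=\int|\Delta w|^2dy+\int|w|^2d\mu .$$

Stereographic projection gives the Paneitz identity $\int_{\mathbb R^4}|\Delta w|^2=\int_{S^4}\big(|\Delta w|^2+2|\nabla w|^2\big)$. Also, points have zero $W^{2,2}$-capacity: a logarithmic cutoff $\theta(L^{-1}\log|y-p|)$ has $\int e=O(1/L)$.

So $H(B)=W^{2,2}_0(B)$, which is the space used in [9], and $H(\mathbb R^4)=W^{2,2}(S^4)$. As usual, variations of a bubble live on the sphere. The Sobolev and Rellich theorems and the same cutoffs give:

- **(H1)** $\|\nabla w\|_{L^4}\le C\|w\|$, and $H(\Omega)$ embeds compactly in $W^{1,2}_{\rm loc}$ and in $L^p(\mu)$ for all $p<\infty$.
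- **(H2)** $C_c^\infty(\Omega\setminus S,\mathbb R^n)$ is dense in $H(\Omega)$ for every finite set $S$.

Consider a compactly supported variation of a biharmonic map $u$, with velocity $w$. Its acceleration is $\zeta=A_u(w,w)$ plus a tangent field, and the tangent field does not contribute because $u$ is critical. So the second variation is

$$Q_u(w)=\int|\Delta w|^2+q_u(w),$$

where

$$q_u(w)=\Delta u\cdot\Delta\zeta+DF(u,\nabla u)[\zeta,\nabla\zeta]+D^2F(u,\nabla u)\big[(w,\nabla w),(w,\nabla w)\big].$$

Both $\int|\Delta w|^2$ and $\int q_u(w)$ are invariant under translations and dilations. By the product rule, $q_u(w)$ is a linear combination of the entries of

$$w\otimes w,\qquad w\otimes\nabla w,\qquad\nabla w\otimes\nabla w,\qquad w\otimes\Delta w.\tag{3}$$

The coefficients are continuous functions of $(u,\nabla u,\nabla^2u)$. With $e=e(u)$, they are bounded respectively by $Ce$, $Ce^{3/4}$, $Ce^{1/2}$ and $Ce^{1/2}$. Therefore

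$$|q_u(w)|\le C\big(e|w|^2+e^{1/2}|\nabla w|^2+e^{1/2}|w||\Delta w|\big).$$

For measurable $G\subset\Omega$, with $\Omega$ understood, define

$$m(u,G)=\sup\Big\{\int_Ge(u)(1+|w|^2):\ w\in H(\Omega),\ \|w\|\le1\Big\}.$$

Cauchy–Schwarz and (H1) give

$$\int_G|q_u(w)|\le C\big(m(u,G)+m(u,G)^{1/2}\big)\|w\|^2 .\tag{4}$$

Near $\partial B$ we control $m$ by Hardy's inequality $\int_B|w|^2(1-|x|)^{-4}\le C\int_B|\Delta w|^2$, valid on $H(B)$. Let $u\in W^{2,2}(B,M)$ be biharmonic and $\frac12<R<1$. Applying (1) on the balls $B(x,1-|x|)$ gives

$$\eta(u,B\setminus B_{2R-1})\le\varepsilon_0\quad\Longrightarrow\quad m(u,B\setminus B_R)\le C\,\eta(u,B\setminus B_{2R-1})^2.\tag{5}$$

In particular $m(u,B)<\infty$. Lemma 4(b) will show that $m(v_i,\mathbb R^4)<\infty$ for the bubbles. So for every map in Theorem 1, $Q_u$ is a bounded quadratic form on the Hilbert space

$$H_u=\{w\in H(\Omega):P_uw=w\text{ a.e.}\}.$$

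The index $\operatorname{Ind}(u)$ is the supremum of the dimensions of subspaces of $H_u$ on which $Q_u$ is negative definite. The nullity $\operatorname{Nul}(u)$ is the dimension of the kernel of the associated bilinear form. These are the variational forms of the eigenvalue counts in [9].

The spectral theorem splits $H_u$ into a negative definite part, the kernel and a positive definite part. Hence $\operatorname{Ind}^0(u)$ is the supremum of the dimensions of subspaces on which $Q_u\le0$. It also follows that $\operatorname{Ind}$ and $\operatorname{Ind}^0$ add under direct sums of forms.

### 2.3. Bubble convergence

For $1\le i\le N$, the bubble $v_i$ is a biharmonic map on $\Omega_i=\mathbb R^4$. It comes with scales $r_k^i\to0$ and centres $x_k^i$ converging to a point of $B$. We treat the biharmonic limit $u_\infty\in W^{2,2}(B,M)$ in the same way by setting $v_0=u_\infty$, $\Omega_0=B$, $x_k^0=0$ and $r_k^0=1$. For $0\le i,j\le N$ put

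$$\phi_k^i(y)=x_k^i+r_k^iy,\qquad u_k^i=u_k\circ\phi_k^i,\qquad a_k^{ij}=\frac{x_k^j-x_k^i}{r_k^i},\qquad\rho_k^{ij}=\frac{r_k^j}{r_k^i}.$$

The geometry of the tree enters only through the following functions on $B$:

$$s_k^i(x)=r_k^i+|x-x_k^i|,\qquad\lambda_k^i=\frac{r_k^i}{(s_k^i)^2},$$

$$\sigma_k=\min_{0\le i\le N}s_k^i,\qquad\lambda_k=\max_{0\le i\le N}\lambda_k^i,\qquad\tau_k=\lambda_k\sigma_k\le1.$$

Here $\sigma_k$ is the local length scale, and the necks are the regions where $\tau_k$ is small. For a single bubble of scale $r_k$ at the origin, $\sigma_k\approx|x|$ and $\tau_k\approx|x|+r_k/|x|$ when $|x|\ge r_k$. In the $i$-th coordinates,

$$\frac{\sigma_k(\phi_k^iy)}{r_k^i}=\min_j\big(\rho_k^{ij}+|y-a_k^{ij}|\big),\qquad r_k^i\,\lambda_k^j(\phi_k^iy)=\frac{\rho_k^{ij}}{(\rho_k^{ij}+|y-a_k^{ij}|)^2}.\tag{6}$$

We use only the following properties of bubble convergence, and take them as its definition.

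- **(B1) The bubbles are distinct.** For $j\ne i$, either $\rho_k^{ij}+|a_k^{ij}|\to\infty$, or $\rho_k^{ij}\to0$ and $a_k^{ij}$ converges. Let $S_i$ be the finite set of these limit points.
- **(B2) The bubbles are limits.** $u_k^i\to v_i$ in $C^2_{\rm loc}(\Omega_i\setminus S_i)$ for $0\le i\le N$.
- **(B3) No bubble is missing.** If $z_k\in B$ and $\tau_k(z_k)\to0$ along a subsequence, then $\eta\big(u_k,B(z_k,\sigma_k(z_k)/2)\big)\to0$ along that subsequence.
- **(B4) Nothing escapes to the boundary.** $u_k\to u_\infty$ in $W^{2,2}(B\setminus\overline B_{R_0})$ for some $R_0<1$.

Since $\lambda_k\ge\lambda_k^0\ge\frac14$, the points in (B3) satisfy $\sigma_k(z_k)\to0$ and $\operatorname{dist}(z_k,S_0)\to0$. So the balls in (B3) lie in $B$ for large $k$.

**Comparison with the definition used in [9].** That paper refers to the bubble-tree constructions of [6, 7]. Condition (B1) is the usual separation of bubbles, after passing to a subsequence, which is harmless for Theorem 1. Condition (B2) is how the $v_i$ are constructed: a point where convergence fails carries a further nonconstant bubble.

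In [6], completeness of the list of bubbles is expressed by $e(v_j)\in L^1$ and

$$e\Big(u_k-\sum_{j=0}^Nv_j\circ(\phi_k^j)^{-1}\Big)\to0\quad\text{in }L^1_{\rm loc}(B).$$

This implies (B3). Indeed, the preimage under $\phi_k^j$ of the ball in (B3) is a ball $B(b_k,t_k)$ with $t_k\le\frac12(1+|b_k|)$ and $t_k\le\tau_k(z_k)(1+|b_k|)^2$. Along subsequences, such balls shrink to a point or leave every compact set. So the integral of $e(v_j)$ over them tends to zero.

Finally, [9] uses strong convergence on $B\setminus\overline B_\alpha$, where $0$ is the concentration point, and this gives (B4). Some such condition is necessary. Otherwise an unstable bubble could drift to $\partial B$ while $u_k$ converges locally to a constant.

## 3. A pointwise estimate on the whole tree

We first record a Pohozaev identity. For a vector field $X$, set

$$\begin{aligned}T_X(u)&=\Delta u\cdot\Delta(X^\alpha\partial_\alpha u)-\tfrac12\operatorname{div}(|\Delta u|^2X)\\&=\Delta u\cdot\big(2\,\partial_\beta X^\alpha\,\partial_{\alpha\beta}u+\Delta X^\alpha\,\partial_\alpha u\big)-\tfrac12|\Delta u|^2\operatorname{div}X .\end{aligned}$$

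If $u$ is biharmonic and $X$ is smooth with compact support, the first variation in the tangent direction $X^\alpha\partial_\alpha u$ vanishes. This reads

$$\int T_X(u)+\int\big(F_{\xi_\beta}\cdot\partial_\alpha u\;\partial_\beta X^\alpha-F\operatorname{div}X\big)=0 .$$

Both integrands vanish wherever $\nabla X=I$, the second one because $F$ is quartic in $\xi$.

Fix a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Take $X(y)=\chi(|y-p|/r)\,(y-p)$ and define

$$\Pi_{p,r}(u)=\int_{r\le|y-p|\le2r}T_X(u).$$

This is a quadratic form in $(\nabla u,\nabla^2u)$ on the annulus, and $\Pi_{p,r}(u)=\Pi_{0,1}(u(p+r\,\cdot))$. We have shown that if $u$ is biharmonic near the whole ball $\overline B(p,2r)$, then

$$|\Pi_{p,r}(u)|\le C\int_{r\le|y-p|\le2r}|\nabla u|^4 .\tag{7}$$

For $u=c\log|y|$ with $c\in\mathbb R^n$, $p=0$ and $r=1$, we have $\Delta u=2c|y|^{-2}$ and $X^\alpha\partial_\alpha u=c\,\chi(|y|)$. The first expression for $T_X$ gives

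$$\Pi_{0,1}(c\log|y|)=2\pi^2|c|^2\int_1^2\big(2t\chi''(t)+4\chi'(t)\big)\,dt=-4\pi^2|c|^2 .\tag{8}$$

**Lemma 2.** *Let $S\subset\mathbb R^4$ be finite, and let $h\in C^2(\mathbb R^4\setminus S,\mathbb R^n)$ satisfy $\Delta^2h=0$ weakly on $\mathbb R^4\setminus S$. Suppose that $\nabla h\to0$ at infinity. Suppose also that, for each $p\in S$, we have $|\nabla h|=O(|y-p|^{-3/2})$ near $p$ and $\Pi_{p,r}(h)=0$ for all small $r$. Then $h$ is constant.*

*Proof.* Near $p\in S$ we have $h=O(|y-p|^{-1/2})$. So $h$ is locally integrable, and the distribution $\Delta^2h$ is a finite combination of Dirac masses on $S$ and their derivatives. Its value on a test function $\psi((\cdot-p)/r)$ is $O(r^{-1/2})$ as $r\to0$, so no derivatives occur.

Since $\Delta^2\log|y|=-8\pi^2\delta_0$, we can write

$$h=h_0+\sum_{p\in S}c_p\log|y-p|,\qquad\Delta^2h_0=0\ \text{ on }\mathbb R^4 .$$

The entire biharmonic function $\nabla h_0$ tends to zero at infinity, so it vanishes by Liouville's theorem. As $r\to0$, the first and second derivatives of $h(p+r\,\cdot)$ converge uniformly on $\{1\le|y|\le2\}$ to those of $c_p\log|y|$. By (8), $c_p=0$. ∎

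**Proposition 3.** *Let $R<1$ be such that $S_0\subset B_R$. There is a constant $C_R$ such that*

$$g_k:=\sigma_k|\nabla u_k|+\sigma_k^2|\nabla^2u_k|\le C_R\,\tau_k^{1/2}\qquad\text{on }\overline B_R .$$

*In particular, after enlarging the constant, $e(u_k)\le C_R\,\lambda_k\sigma_k^{-3}$ on $\overline B_R$.*

*Proof.* Let $z_k$ maximize $g_k/\tau_k^{1/2}$ on $\overline B_R$, and suppose that the maximum tends to infinity along a subsequence. We pass to further subsequences freely.

*Step 1: $\tau_k(z_k)\to0$.* Otherwise we may assume $\tau_k(z_k)\ge\delta>0$ and $\lambda_k(z_k)=\lambda_k^i(z_k)$ for a fixed $i$. Write $z_k=\phi_k^i(y_k)$. By (6),

$$\rho_k^{ij}+|y_k-a_k^{ij}|\ge\delta(1+|y_k|)^2\qquad\text{for all }j.$$

The case $j=i$ gives $1+|y_k|\le1/\delta$, and hence $\sigma_k(z_k)\le r_k^i/\delta$. The other cases keep $y_k$ away from $S_i$. So $y_k$ stays in a compact subset of $\Omega_i\setminus S_i$, and $g_k(z_k)$ is bounded by (B2). This is a contradiction.

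*Step 2: rescaling.* Put $t_k=\sigma_k(z_k)$ and $\varepsilon_k=g_k(z_k)>0$. By Step 1, (B3) and (1), we have $t_k\to0$ and $\varepsilon_k\to0$. Define

$$\hat u_k(y)=u_k(z_k+t_ky),\qquad h_k=\frac{\hat u_k-\hat u_k(0)}{\varepsilon_k},\qquad d_k(y)=\frac{\sigma_k(z_k+t_ky)}{t_k}$$

on the balls $(B_R-z_k)/t_k$. These balls exhaust $\mathbb R^4$, because $\operatorname{dist}(z_k,S_0)\to0$.

We may assume that each ratio $s_k^j(z_k)/t_k$ converges in $[1,\infty]$. At least one of the limits equals $1$. Whenever the limit is finite,

$$r_k^j/t_k\le\tau_k(z_k)\big(s_k^j(z_k)/t_k\big)^2\to0,$$

and we may assume that $(x_k^j-z_k)/t_k$ converges. Let $S$ be the set of these limit points. Then $d_k\to d:=\operatorname{dist}(\cdot,S)$ locally uniformly, and $d(0)=1$.

The triangle inequality $s_k^j(z_k)\le s_k^j(x)+|x-z_k|$ gives

$$\lambda_k(x)\le\lambda_k(z_k)\Big(1+\frac{|x-z_k|}{\sigma_k(x)}\Big)^2 .$$

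By maximality, $g_k(x)/\varepsilon_k\le(\tau_k(x)/\tau_k(z_k))^{1/2}$. Combining the two inequalities, we obtain

$$d_k|\nabla h_k|+d_k^2|\nabla^2h_k|\le d_k^{1/2}\Big(1+\frac{|y|}{d_k}\Big),\qquad|\nabla h_k(0)|+|\nabla^2h_k(0)|=1.\tag{9}$$

*Step 3: the limit.* On compact subsets of $\mathbb R^4\setminus S$, the first and second derivatives of $\hat u_k$ are $O(\varepsilon_k)$ by (9). By (1), so are the third derivatives. Hence a subsequence of $h_k$ converges in $C^2_{\rm loc}(\mathbb R^4\setminus S)$ to a map $h$. By (9), $h$ is not constant and

$$|\nabla h|\le d^{-1/2}+|y|\,d^{-3/2}.$$

By (2), $\Delta^2h_k=O(\varepsilon_k)$ on compact subsets of $\mathbb R^4\setminus S$. So $\Delta^2h=0$ there.

Finally, let $p\in S$, and let $r$ be so small that $\overline B(p,2r)\cap S=\{p\}$. For large $k$, the map $\hat u_k$ is biharmonic near the whole of this ball. So (7) gives

$$\Pi_{p,r}(h_k)=\varepsilon_k^{-2}\,\Pi_{p,r}(\hat u_k)=O(\varepsilon_k^2).$$

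Thus $\Pi_{p,r}(h)=0$. By Lemma 2, $h$ is constant, a contradiction. ∎

## 4. Convergence of the second variation

Partition $B$ into cells $G_k^0,\dots,G_k^N$ by putting $x\in G_k^i$ when $i$ is the first index with $\lambda_k^i(x)=\lambda_k(x)$. Let $D_k^i=(\phi_k^i)^{-1}(G_k^i)\subset\Omega_i$ be the $i$-th cell in its own coordinates.

**Lemma 4.** *Fix $i\in\{0,\dots,N\}$, and define $m$ using $\Omega=\Omega_i$.*

*(a) Every compact set $K\subset\Omega_i\setminus S_i$ lies in $D_k^i$ for large $k$.*

*(b) For every $\varepsilon>0$ there is a compact set $K\subset\Omega_i\setminus S_i$ such that $m(u_k^i,D_k^i\setminus K)\le\varepsilon$ for large $k$, and $m(v_i,\Omega_i\setminus K)\le\varepsilon$. In particular $m(v_i,\Omega_i)<\infty$.*

*(c) If $w_k\rightharpoonup w$ in $H(\Omega_i)$, then*

$$\int_{D_k^i}q_{u_k^i}(w_k)\to\int_{\Omega_i}q_{v_i}(w),\qquad\liminf_{k\to\infty}\int_{D_k^i}|\Delta w_k|^2\ge\int_{\Omega_i}|\Delta w|^2 .$$

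*Proof.* (a) We have $\phi_k^i(K)\subset B$ for large $k$. By (6), the function $r_k^i\,\lambda_k^j\circ\phi_k^i$ equals $(1+|y|)^{-2}$ when $j=i$. When $j\ne i$, it tends to zero uniformly on $K$ by (B1).

(b) Let $R$ be as in Proposition 3, and let $G\subset D_k^i$ be measurable with $\phi_k^i(G)\subset B_R$. By the proposition and (6),

$$e(u_k^i)\le C_R\sum_{j=0}^N(1+|y|)^{-2}\,|y-a_k^{ij}|^{-3}\qquad\text{on }G.$$

For $a\in\mathbb R^4$ and $f\ge0$, Hölder's inequality gives

$$\int_G\frac{f\,dy}{(1+|y|)^2|y-a|^3}\le\Big(\int_{\mathbb R^4}\frac{dy}{(1+|y|)^{1/2}|y-a|^{15/4}}\Big)^{4/5}\Big(\int_Gf^5d\mu\Big)^{1/5}.$$

The first integral on the right is bounded independently of $a$. Indeed, its integrand is at most $\kappa(y)+\kappa(y-a)$, where $\kappa(y)=(1+|y|)^{-1/2}|y|^{-15/4}$ is integrable. The last factor is at most $\mu(G)^{1/10}\|f\|_{L^{10}(\mu)}$. Taking $f=1+|w|^2$ and using (H1), we obtain

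$$m(u_k^i,G)\le C_R'\,\mu(G)^{1/10}.\tag{10}$$

Suppose $i\ge1$. On $G_k^i$ we have $\lambda_k^i\ge\frac14$, so $G_k^i\subset B\big(x_k^i,2(r_k^i)^{1/2}\big)\subset B_R$ for large $k$. By (10), it suffices to choose $K$ with $\mu(\mathbb R^4\setminus K)$ small.

Suppose $i=0$. By (B4) and (5), we can first choose $R$ so close to $1$ that $m(u_k,B\setminus B_R)\le\varepsilon/2$ for large $k$. Then choose $K\subset B_R\setminus S_0$ with $C_R'\,\mu(B_R\setminus K)^{1/10}\le\varepsilon/2$.

In both cases, the bound for $v_i$ follows from (a), (B2) and Fatou's lemma.

(c) Let $K\subset\Omega_i\setminus S_i$ be compact. On $K$, the coefficients of $q_{u_k^i}$ converge uniformly to those of $q_{v_i}$. Moreover $w_k$ and $\nabla w_k$ converge strongly in $L^2(K)$, and $\Delta w_k$ converges weakly. By (3),

$$\int_Kq_{u_k^i}(w_k)\to\int_Kq_{v_i}(w).$$

For $K$ as in (b), the integrals over $D_k^i\setminus K$ and $\Omega_i\setminus K$ are $O(\varepsilon+\varepsilon^{1/2})$ by (4). Together with (a), this proves the first claim. The second follows from (a) and weak lower semicontinuity on $K$, on letting $K$ exhaust $\Omega_i\setminus S_i$. ∎

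## 5. Proof of Theorem 1

The middle inequality is trivial.

**Upper bound.** Let $\ell$ be an integer such that $\operatorname{Ind}^0(u_k)\ge\ell$ along a subsequence. Choose an $\ell$-dimensional subspace of $H_{u_k}$ on which $Q_{u_k}\le0$, and extend its elements by zero to $\mathbb R^4$. An orthonormal basis for the positive definite form $w\mapsto\sum_i\|w\circ\phi_k^i\|^2$ gives a linear map $L_k:\mathbb R^\ell\to H_{u_k}$ with

$$Q_{u_k}(L_k\xi)\le0,\qquad\sum_{i=0}^N\|(L_k\xi)\circ\phi_k^i\|^2=|\xi|^2\qquad\text{for all }\xi\in\mathbb R^\ell .$$

Along a further subsequence, $(L_k\xi)\circ\phi_k^i\rightharpoonup L^i\xi$ in $H(\Omega_i)$ for all $i$ and $\xi$. The maps $L^i$ are linear, and $L^i\xi\in H_{v_i}$ by (B2) and (H1).

Fix $\xi$ and write $w_k=L_k\xi$. Split $B$ into the cells $G_k^i$, rescale each cell, and apply Lemma 4(c). This gives

$$\int_Bq_{u_k}(w_k)\to\sum_{i=0}^N\int_{\Omega_i}q_{v_i}(L^i\xi),\qquad\sum_{i=0}^NQ_{v_i}(L^i\xi)\le\liminf_{k\to\infty}Q_{u_k}(w_k)\le0.\tag{11}$$

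The map $L=(L^0,\dots,L^N)$ is injective. Indeed, suppose $L\xi=0$. Then (11) gives

$$\int_B|\Delta w_k|^2\le-\int_Bq_{u_k}(w_k)\to0,$$

and (H1) gives $w_k\circ\phi_k^i\to0$ in $L^2(\mu)$ for each $i$. Hence

$$|\xi|^2=(N+1)\int_B|\Delta w_k|^2+\sum_{i=0}^N\int|w_k\circ\phi_k^i|^2d\mu\to0,$$

so $\xi=0$.

By (11), the form $\bigoplus_iQ_{v_i}$ is nonpositive on the $\ell$-dimensional space $L(\mathbb R^\ell)$. Therefore $\ell\le\sum_{i=0}^N\operatorname{Ind}^0(v_i)$, which proves the upper bound.

**Lower bound.** For $\psi\in C_c^\infty(\Omega_i\setminus S_i,\mathbb R^n)$ we have

$$|\Delta(P_{v_i}\psi)|\le|\Delta\psi|+C\big(e(v_i)^{1/4}|\nabla\psi|+e(v_i)^{1/2}|\psi|\big).$$

Since $m(v_i,\Omega_i)<\infty$, this and (H1) give $\|P_{v_i}\psi\|\le C\|\psi\|$. By (H2), the fields $P_{v_i}\psi$ are therefore dense in $H_{v_i}$.

Let $0\le\ell_i\le\operatorname{Ind}(v_i)$ be integers. Approximating a basis of a negative definite subspace, we find an $\ell_i$-dimensional space $V_i\subset C_c^\infty(\Omega_i\setminus S_i,\mathbb R^n)$ on which $\psi\mapsto Q_{v_i}(P_{v_i}\psi)$ is negative definite. For $\psi=(\psi_i)\in V=\bigoplus_iV_i$, set

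$$J_k\psi=P_{u_k}\sum_{i=0}^N\psi_i\circ(\phi_k^i)^{-1}.$$

By Lemma 4(a), for large $k$ the summands have compact supports in different cells. So $J_k\psi\in H_{u_k}$, and (B2) gives

$$Q_{u_k}(J_k\psi)=\sum_{i=0}^NQ_{u_k^i}(P_{u_k^i}\psi_i)\to\sum_{i=0}^NQ_{v_i}(P_{v_i}\psi_i).$$

The limit is negative definite on the finite-dimensional space $V$. Hence so is $Q_{u_k}\circ J_k$ for large $k$. In particular $J_k$ is injective, and $\operatorname{Ind}(u_k)\ge\sum_i\ell_i$. ∎
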